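\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\newcommand{\Isog}{p\text{-}\mathrm{Isog}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}

\begin{document}

\title{Lifting isogenies on Shimura varieties of Hodge type}
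\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the moduli space $\Isog$ of $p$-power isogenies between points of a Shimura variety of Hodge type with good reduction at $p>2$. We show that an isogeny in characteristic $p$ lifts to $W[\sqrt p]$ whenever the relative position of the two Dieudonn\'e modules is invariant under Frobenius. For groups that are split at $p$ this applies to every isogeny, so that $\Isog$ is the closure of its generic fiber. We deduce, for all unramified groups, that the $\mu$-ordinary locus is dense in the special fiber of $\Isog$ if and only if the relative Weyl group acts transitively on the Weyl orbit of $\mu$. For unitary groups of arbitrary signature at an inert prime we prove that every quasi-isogeny which preserves the polarizations lifts to characteristic zero.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $k$ is an algebraic closure of $\mathbb{F}_p$. We write $W$ for the ring of Witt vectors of $k$, $L$ for its fraction field and $\sigma$ for its Frobenius.

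Fix a Shimura datum of Hodge type whose group has a reductive model $G$ over $\BZ_p$. Let $\sS$ be the base change to $W$ of Kisin's integral model \cite{K1} of level $G(\BZ_p)K^p$, with $K^p$ sufficiently small. It is smooth of some relative dimension $d$, and it carries an abelian scheme $A$ with a polarization $\eta$ of degree prime to $p$. The group $G$ is the stabilizer of a finite family of tensors $(s_\alpha)$ on a finite free $\BZ_p$-module $\Lambda$, and there are corresponding tensors on the cohomology of $A$.

Choose a maximal torus $T$ and a Borel subgroup $B\supset T$ of $G$ over $\BZ_p$. Let $\Omega$ be the absolute Weyl group, so that $\Omega^\sigma$ is the relative one, and put $K=G(W)$. For coweights we write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is a sum of positive coroots. For $x\in\sS(k)$ the contravariant Dieudonn\'e module $D_x$ of $A_x$, with its tensors, is isomorphic to $(\Lambda_W,(s_\alpha))$. Under such an isomorphism its Frobenius becomes $b_x\sigma$ with $b_x\in Kp^\mu K$. Here $\mu\in X_*(T)$ is a dominant minuscule coweight which does not depend on $x$ and has weights $0$ and $1$ on $\Lambda_W$. The point $x$ is \emph{$\mu$-ordinary} if $b_x$ is $\sigma$-conjugate to $p^\mu$.

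Consider triples $(x,y,f)$, where $x,y$ are points of $\sS$ and $f:A_x\to A_y$ is an isogeny which respects the level structures and satisfies $f^*\eta_y=p^c\eta_x$ for some $c\geq0$. For each $c$ they form a scheme of finite type over $W$. On each of its two fibers the condition that $f$ respects the tensors is open and closed, because the tensors are horizontal. The condition is compatible with specialization by the crystalline comparison theorem. It therefore defines a union of connected components. We denote the resulting scheme, for all $c$ together, by $\Isog$; see \cite[Chapter VII]{FC}, \cite{Wed} and \cite[\S6]{Lee}. Its generic fiber is a union of Hecke correspondences, and has pure dimension $d$.

For $(x,y,f)\in\Isog(k)$ the map $f^*:D_y\to D_x$ is given by an element of $Kp^\lambda K$ for a unique dominant $\lambda\in X_*(T)$. We call $\lambda$ the \emph{position} of $f$. In characteristic zero the position is defined in the same way from $H^1_{\text{\'et}}(-,\BZ_p)$. It is then fixed by $\sigma$, and it is the usual index of the Hecke correspondence.

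The space $\Isog$ was introduced in order to prove congruence relations. The approach of Faltings and Chai computes on the $\mu$-ordinary locus, so one needs to know when this locus is dense in $\Isog_k$; compare \cite{Moo} and \cite{Bue}. Density is known for Siegel varieties \cite{FC}, for varieties of PEL type with split group \cite{Wed}, and for signature $(n-1,1)$ at an inert prime if $n$ is even \cite{BW}. It fails for odd $n$, see \cite{Kos}. For Hodge type and split $G$, Lee proved density in the special fiber of the \emph{closure of the generic fiber} of $\Isog$. She points out in \cite[\S6.1]{Lee} that this closure may be smaller than the full moduli space treated by Wedhorn. The missing step is to decide whether an isogeny lifts to characteristic zero together with the tensors. Our first result addresses this.

\medskip
\noindent{\bf Theorem \ref{ThmLift}.} {\it Let $(x,y,f)\in\Isog(k)$ have position $\lambda$. If $\sigma(\lambda)=\lambda$, then $(x,y,f)$ lifts to a point of $\Isog(W[\sqrt p])$ whose generic fiber has position $\lambda$.}
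\medskip

The hypothesis is necessary for the existence of a lift with the same position, and it is empty if $G$ is split. So for split $G$ every isogeny lifts, and the two spaces in Lee's remark have the same points. Corollary \ref{CorFlat} extends this to a class of non-split groups, and describes the reduction of the Hecke correspondences of bounded position in terms of Dieudonn\'e modules. The ring $W[\sqrt p]$ does not depend on the group or on the degree of $f$, and it cannot be replaced by $W$. We are not aware of this bound on the ramification even in the Siegel case. For polarized abelian varieties alone, lifts with small ramification were constructed by Norman \cite{Nor}.

The proof does not deform $f$ to an ordinary isogeny. We show that, up to multiplication on both sides by automorphisms of the pair of lattices, the Frobenius comes from a single homomorphism $\GL_2\to G$. For $\GL_2$ the lift is given by an explicit matrix, which reflects the equation $uv=p$ of $X_0(p)$ at a supersingular point. Together with a dimension count this answers the density question for all unramified groups.

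\medskip
\noindent{\bf Theorem \ref{ThmDense}.} {\it The $\mu$-ordinary locus is dense in $\Isog_k$ if and only if $\Omega^\sigma$ acts transitively on $\Omega\mu$.}
\medskip

The dimension count itself is essentially known, see \cite{XZ} and \cite[\S6]{Lee}. It identifies the Newton points on the components of dimension $d$. What is new is that, in the transitive case, there are no smaller components.

For non-split groups there can be isogenies with $\sigma(\lambda)\neq\lambda$. Their position has to increase in any lift. We treat these by a different method in the following case.

\medskip
\noindent{\bf Theorem \ref{ThmUnitary}.} {\it Let $\sS$ belong to a unitary similitude group of signature $(r,s)$ for an imaginary quadratic field in which $p$ is inert. Let $(x,y,f)\in\Isog(k)$ with $f^*\eta_y=p^c\eta_x$. If $c$ is even, then $(x,y,p^Nf)$ lifts to characteristic zero for some $N\geq0$. If $r+s$ is odd, then $c$ is always even.}
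\medskip

In other words $f$ lifts as a quasi-isogeny. We do not decide whether isogenies with $\sigma(\lambda)\ne\lambda$ lift for other non-split groups, for instance on Hilbert--Siegel varieties at inert primes. This is not needed for Theorem \ref{ThmDense}.

\section{Pairs of lattices of minuscule type}

In this section $G$ may be any reductive group over $\BZ_p$, and $\mu$ any minuscule coweight. Thus $\langle\alpha,\mu'\rangle\in\{-1,0,1\}$ for all roots $\alpha$ and all $\mu'\in\Omega\mu$. For $\lambda\in X_*(T)$ put $K_\lambda=K\cap p^\lambda Kp^{-\lambda}$.

\begin{lemma}\label{LemOrbit}
Let $\lambda,\kappa\in X_*(T)$ and $b,b'\in Kp^\mu K$ with $bp^\kappa=p^\lambda b'$. Then there are $h\in K_\lambda$ and $\mu_1,\mu_2\in\Omega\mu$ with
\[
hbK=p^{\mu_1}K\qquad\text{and}\qquad hbp^\kappa K=p^{\lambda+\mu_2}K.
\]
They satisfy $\lambda+\mu_2-\mu_1\in\Omega\kappa$.
\end{lemma}

\begin{proof}
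Since $\mu$ is minuscule, $K$ acts on $\mathcal F=Kp^\mu K/K$ through $G(k)$. This identifies $\mathcal F$ with a partial flag variety of $G_k$, whose $T$-fixed points are the $p^{\mu'}K$ with $\mu'\in\Omega\mu$. Let $K_\lambda$ act on $\mathcal F\times\mathcal F$ through
\[
K_\lambda\longrightarrow G(k)\times G(k),\qquad h\longmapsto(h,\;p^{-\lambda}hp^\lambda)\bmod p.
\]
We have to show that the orbit of $(bK,b'K)$ contains a pair of $T$-fixed points.

Let $M$ be the centralizer of $\lambda$. Let $U^-$ and $U^+$ be the unipotent subgroups given by the roots with $\langle\alpha,\lambda\rangle<0$ and $\langle\alpha,\lambda\rangle>0$, respectively. The subgroups $U^-(W)$, $p^\lambda U^+(W)p^{-\lambda}$ and $M(W)$ of $K_\lambda$ map onto $U^-(k)\times1$, onto $1\times U^+(k)$ and onto the diagonal copy of $M(k)$. By the Bruhat decomposition, every orbit of the parabolic subgroup $U^\pm M$ on $\mathcal F$ contains a $T$-fixed point. Using the first two subgroups we can therefore move our pair to $(m_1p^{\mu_1}K,m_2p^{\mu'}K)$ with $m_1,m_2\in M(k)$. Using the third we can achieve $m_1=1$.

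The stabilizers $Q_1$ of $p^{\mu_1}K$ and $Q_2$ of $p^{\mu'}K$ in $M_k$ are parabolic subgroups containing $T$. Hence $m_2\in Q_1(k)\,w\,Q_2(k)$ for some $w$ in the Weyl group of $M$. An element of $Q_1(k)$ now moves the pair to $(p^{\mu_1}K,p^{\mu_2}K)$ with $\mu_2=w\mu'$.

Finally write $hb=p^{\mu_1}g$ with $g\in K$. Then $gp^\kappa K=p^{\lambda+\mu_2-\mu_1}K$, and the last assertion follows from the Cartan decomposition.
\end{proof}

It is classical that two conjugate minuscule coweights differ by a sum of orthogonal coroots. We need a version which keeps track of a third coweight.

\begin{lemma}\label{LemRoots}
Let $\lambda\in X_*(T)$ and $\mu_1,\mu_2\in\Omega\mu$, and put $\lambda'=\lambda+\mu_2-\mu_1$. There are pairwise orthogonal roots $\beta_1,\dots,\beta_m$, with $m\geq0$, such that
\begin{equation}\label{EqRoots}
\langle\beta_i,\lambda\rangle=\langle\beta_i,\mu_1\rangle=1,\qquad\langle\beta_i,\mu_2\rangle=-1\qquad\text{for all }i,
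\end{equation}
and such that $w\lambda$ and $\lambda'$ lie in a common closed Weyl chamber, where $w=s_{\beta_1}\cdots s_{\beta_m}$. Moreover
\begin{equation}\label{EqDiff}
\lambda'-w\lambda=\mu_2-w\mu_1.
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality and \eqref{EqRoots} give $\lambda-w\lambda=\sum_i\beta_i^\vee=\mu_1-w\mu_1$, which implies \eqref{EqDiff}. To find the roots we fix an $\Omega$-invariant Euclidean norm and use induction on $\|\mu_1-\mu_2\|$.

Suppose first that no root is positive on $\lambda$ and negative on $\lambda'$. Then a closed chamber which contains $\lambda+\lambda'$ contains both $\lambda$ and $\lambda'$, and we take $m=0$.

Otherwise let $\beta$ be such a root. Then
\[
2\;\leq\;\langle\beta,\lambda-\lambda'\rangle\;=\;\langle\beta,\mu_1-\mu_2\rangle\;\leq\;2,
\]
so $\beta$ satisfies \eqref{EqRoots}. Replace $(\lambda,\mu_1)$ by $(s_\beta\lambda,s_\beta\mu_1)=(\lambda-\beta^\vee,\mu_1-\beta^\vee)$. This leaves $\lambda'$ unchanged and lowers $\|\mu_1-\mu_2\|^2$ by $\|\beta^\vee\|^2$. Let $\gamma$ be any of the roots which the induction hypothesis provides for the new data. From $\langle\gamma,\mu_1-\beta^\vee\rangle=1$ and $\langle\gamma,\mu_2\rangle=-1$ we get
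\[
\langle\gamma,\beta^\vee\rangle=\langle\gamma,\mu_1\rangle-1\leq0\qquad\text{and}\qquad\langle\gamma,\beta^\vee\rangle=\langle\gamma,s_\beta\mu_2\rangle+1\geq0.
\]
So $\gamma$ is orthogonal to $\beta$, and hence satisfies \eqref{EqRoots} for the original data. Adding $\beta$ to these roots completes the induction.
\end{proof}

For $\chi\in X_*(T)$ we denote by $\bar\chi\in X_*(T)_\BQ$ the average of its $\sigma$-orbit.

\begin{corollary}\label{CorInv}
Assume that $\mu'\mapsto\bar\mu'$ is injective on $\Omega\mu$. Let $\lambda$ be dominant, and suppose that $bp^{\sigma(\lambda)}=p^\lambda b'$ for some $b,b'\in Kp^\mu K$. Then $\sigma(\lambda)=\lambda$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{LemOrbit} with $\kappa=\sigma(\lambda)$, and then Lemma \ref{LemRoots}. Choose $v\in\Omega$ such that $vw\lambda$ and $v\lambda'$ are both dominant. They are then equal to $\lambda$ and $\sigma(\lambda)$. By \eqref{EqDiff} we have $\sigma(\lambda)-\lambda=v\mu_2-vw\mu_1$. The left hand side has average zero. Hence $v\mu_2=vw\mu_1$ by assumption, and the corollary follows.
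\end{proof}

Let $\FS=W[[u]]$. The following proposition contains the construction of the lift.

\begin{proposition}\label{PropMatrix}
Put $E=p-u^2$. Let $\lambda\in X_*(T)$, and let $b\in G(L)$ be such that $b$ and $p^{-\lambda}bp^\lambda$ both lie in $Kp^\mu K$. Then there is an element $\Phi\in G(\FS[1/E])$ which specializes to $b$ at $u=0$, such that $\Phi$ and $p^{-\lambda}\Phi p^\lambda$ both lie in $G(\FS)E^\mu G(\FS)$.
\end{proposition}

\begin{proof}
{\it Step 1. Construction of a homomorphism $j:\GL_2\to G_W$.} Choose $h,\mu_1,\mu_2$ as in Lemma \ref{LemOrbit} for $\kappa=\lambda$, and $\beta_1,\dots,\beta_m$ as in Lemma \ref{LemRoots}. The coweights $w\lambda$ and $\lambda'$ are conjugate and lie in one closed chamber, so they are equal. By \eqref{EqDiff} we obtain $\mu_1-\mu_2=\sum_i\beta_i^\vee$.

For $i\neq i'$ and positive integers $a,a'$ the character $a\beta_i+a'\beta_{i'}$ is not a root, because its value on $\mu_1$ is at least $2$. Applying $s_{\beta_i}$ and $s_{\beta_{i'}}$ we see that the same holds for all non-zero $a,a'$. Thus the homomorphisms $\SL_2\to G_W$ attached to the $\beta_i$ commute with each other. Their product is a homomorphism $\iota:\SL_2\to G_W$ with $\iota(\diag(t,t^{-1}))=t^{\mu_1-\mu_2}$. It is trivial if $m=0$.

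By \eqref{EqRoots}, conjugation by $t^{\mu_1}$ corresponds under $\iota$ to conjugation by $\diag(t,1)$. So $\iota$ extends to a homomorphism $j:\GL_2\to G_W$ with
\[
j(\diag(t,1))=t^{\mu_1}\qquad\text{and hence}\qquad j(\diag(1,t))=t^{\mu_2}.
\]
The coweight $\lambda-\mu_1$ is orthogonal to all $\beta_i$, so it centralizes the image of $j$. Therefore conjugation by $p^\lambda$ corresponds under $j$ to conjugation by $\diag(p,1)$.

\smallskip
{\it Step 2. The lift of a standard element.} Put
\[
\Phi_0=j\begin{pmatrix}u&p\\-1&-u\end{pmatrix},\qquad\text{so that}\qquad p^{-\lambda}\Phi_0p^\lambda=j\begin{pmatrix}u&1\\-p&-u\end{pmatrix}.
\]
Both matrices have determinant $E$ and an entry which is a unit. They thus lie in $\GL_2(\FS)\diag(E,1)\GL_2(\FS)$, and their images lie in $G(\FS)E^\mu G(\FS)$. Let $b_0$ be the value of $\Phi_0$ at $u=0$. The two formulas show that $b_0\in p^{\mu_1}K$ and $p^{-\lambda}b_0p^\lambda\in p^{\mu_2}K$.

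\smallskip
{\it Step 3. Comparison with $b$.} We have $b_0K=hbK$ and $b_0p^\lambda K=hbp^\lambda K$. So $h'=b_0^{-1}hb$ lies in $K_\lambda$. The element $\Phi=h^{-1}\Phi_0h'$ specializes to $b$. It has the other two properties because $h$, $h'$ and their conjugates $p^{-\lambda}hp^\lambda$, $p^{-\lambda}h'p^\lambda$ all lie in $K\subset G(\FS)$.
\end{proof}

\section{Lifting isogenies}

Let $\CO$ be the ring of integers in a finite extension of $L$. Write $\CO=\FS/(E)$, where $u$ maps to a uniformizer and $E$ is its Eisenstein polynomial up to sign. Let $\varphi$ be the endomorphism of $\FS$ which extends $\sigma$ and sends $u$ to $u^p$. Let $S$ be the $p$-adically completed divided power envelope of $\FS\to\CO$. Let $\mathcal R$ be the completed maximal unramified extension of the discrete valuation ring $\FS_{(p)}$. We use the following results of Kisin, with the normalizations of \cite[\S1.1]{K2}.

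\begin{enumerate}
\item[(K1)] \cite[Theorem 1.4.2]{K1} There is an anti-equivalence $X\mapsto\FM(X)$ from $p$-divisible groups over $\CO$ to finite free $\FS$-modules $\FM$ with a map $\varphi^*\FM\to\FM$ whose cokernel is killed by $E$. There is a functorial isomorphism $\BD(X)(S)\cong S\otimes_\FS\varphi^*\FM(X)$ which respects Frobenius and the filtrations. In particular the special fiber of $X$ has Dieudonn\'e module $\sigma^*(\FM/u\FM)$, and the Hodge filtration is the kernel of $\varphi^*\FM/E\to\FM/E$.

\item[(K2)] \cite[Corollary 1.5.11, Proposition 2.3.5]{K1} Let $x\in\sS(k)$ and let $X$ be a lift of $A_x[p^\infty]$ to $\CO$. Assume that the tensors on $D_x$ lift to Frobenius invariant tensors on $\BD(X)(S)$ which define a reductive subgroup and whose images on $\BD(X)(\CO)$ lie in $\Fil^0$. Then $X$ comes from a point of $\sS(\CO)$ lifting $x$.

\item[(K3)] \cite[Theorem 1.2.1, Corollary 1.3.5]{K1} Let $\tilde x\in\sS(\CO)$ and $\FM=\FM(A_{\tilde x}[p^\infty])$. Then $\FM\otimes\mathcal R$ is functorially isomorphic to $H^1_{\text{\'et}}\otimes_{\BZ_p}\mathcal R$, where the cohomology is that of the geometric generic fiber. The \'etale tensors correspond to Frobenius invariant tensors $\tilde s_\alpha$ on $\FM$ which specialize to the crystalline ones, and $(\FM,(\tilde s_\alpha))\cong(\Lambda_\FS,(s_\alpha))$.
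\end{enumerate}

A Frobenius invariant tensor on $\FM$ is determined by its reduction modulo $u$. Indeed, if such a tensor $t$ is divisible by $u^n$ with $n\geq1$, then $E^at$ is divisible by $u^{pn}$ for some $a$. Since $E$ is not a zero divisor modulo $u^{pn}$, the same holds for $t$. By induction $t=0$.

\begin{lemma}\label{LemPosition}
Let $(\tilde x,\tilde y,\tilde f)\in\Isog(\CO)$. With respect to trivializations as in {\rm(K3)}, the map $\FM(\tilde f)$ is an element $\Gamma\in G(\FS[1/p])$. The position $\tilde\lambda$ of the generic fiber is determined by $\Gamma\in G(\mathcal R)p^{\tilde\lambda}G(\mathcal R)$. The position $\lambda$ of the special fiber satisfies $\lambda\preceq\tilde\lambda$.
\end{lemma}

\begin{proof}
The first two assertions follow from (K3), because $p$ is a uniformizer of $\mathcal R$. Let $R$ be the perfection of $k[[u]]$, and map $\FS$ to $W(R)$ by $u\mapsto[u]$. Then $\Gamma$ defines an $R$-valued point of the Witt vector affine Grassmannian of $G$. Its generic point lies in the Schubert cell of $\tilde\lambda$. By (K1) its closed point lies in the cell of $\sigma^{-1}(\lambda)$. The closure relations \cite[\S1.4]{Zhu} give $\sigma^{-1}(\lambda)\preceq\tilde\lambda$. Now apply $\sigma$, which fixes $\tilde\lambda$.
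\end{proof}

\begin{theorem}\label{ThmLift}
Let $(x,y,f)\in\Isog(k)$ have position $\lambda$. If $\sigma(\lambda)=\lambda$, then $(x,y,f)$ lifts to a point of $\Isog(W[\sqrt p])$ whose generic fiber has position $\lambda$.
\end{theorem}

\begin{proof}
Let $E=p-u^2$ and $\CO=\FS/(E)=W[\sqrt p]$. Choose the trivializations of $D_x$ and $D_y$ such that $f^*=p^\lambda$. Since $f^*$ commutes with Frobenius, we have
\begin{equation}\label{EqIsog}
b_x\,p^{\sigma(\lambda)}=p^\lambda\,b_y.
\end{equation}
By assumption this means $b_y=p^{-\lambda}b_xp^\lambda$. We apply Proposition \ref{PropMatrix} to the coweight $\mu_0=\sigma^{-1}(\mu)$ and the element $\sigma^{-1}(b_x)$. It gives elements $\Phi_x$ and $\Phi_y=p^{-\lambda}\Phi_xp^\lambda$ of $G(\FS)E^{\mu_0}G(\FS)$, whose values at $u=0$ are $\sigma^{-1}(b_x)$ and $\sigma^{-1}(b_y)$.

The weights of $\mu_0$ on $\Lambda_W$ are $0$ and $1$. By (K1) the modules $\FM_x=(\Lambda_\FS,\Phi_x\varphi)$ and $\FM_y=(\Lambda_\FS,\Phi_y\varphi)$ therefore correspond to $p$-divisible groups $X$ and $Y$ over $\CO$, which lift $A_x[p^\infty]$ and $A_y[p^\infty]$. The element $p^\lambda$ maps $\Lambda_W$ into itself because $f$ is an isogeny, and $p^\lambda\Phi_y=\Phi_x\varphi(p^\lambda)$. So $p^\lambda$ is a morphism $\FM_y\to\FM_x$. It corresponds to a homomorphism $X\to Y$ which lifts $f[p^\infty]$.

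We check the conditions of (K2). The constant tensors $s_\alpha$ on $\BD(X)(S)=\Lambda_S$ lift those on $D_x$ and define the reductive group $G_S$. They are Frobenius invariant because $\Phi_x$ is a point of $G$. Write $\Phi_x=g_1E^{\mu_0}g_2$ with $g_1,g_2\in G(\FS)$. Then the Hodge filtration is the weight one subspace of the cocharacter $g_2^{-1}\mu_0g_2$ of $G_\CO$. This cocharacter fixes the $s_\alpha$, so they lie in $\Fil^0$. Thus $X$ comes from a point $\tilde x\in\sS(\CO)$. In the same way $Y$ comes from a point $\tilde y\in\sS(\CO)$.

By the theorem of Serre and Tate and Grothendieck's existence theorem, $f$ lifts to an isogeny $\tilde f:A_{\tilde x}\to A_{\tilde y}$. Its compatibility with the polarizations, level structures and tensors can be checked on the closed fiber. Hence $(\tilde x,\tilde y,\tilde f)\in\Isog(\CO)$. By the uniqueness of Frobenius invariant tensors noted above, the tensors $\tilde s_\alpha$ of (K3) on $\FM_x$ and $\FM_y$ are the constant tensors $s_\alpha$. So Lemma \ref{LemPosition} applies with $\Gamma=p^\lambda$, and the generic fiber has position $\lambda$.
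\end{proof}

\begin{corollary}\label{CorFlat}
Assume that $\mu'\mapsto\bar\mu'$ is injective on $\Omega\mu$. This holds in particular if $G$ is split.
\begin{enumerate}
\item[(a)] Every point of $\Isog(k)$ lifts to $W[\sqrt p]$. In particular the generic fiber is dense in $\Isog$.
\item[(b)] Let $\lambda$ be dominant and fixed by $\sigma$. Let $\mathcal T_{\preceq\lambda}$ be the closure in $\Isog$ of the part of the generic fiber where the position is $\preceq\lambda$. Then $\mathcal T_{\preceq\lambda}(k)$ is the set of all isogenies of position $\preceq\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{EqIsog} and Corollary \ref{CorInv}, every isogeny over $k$ satisfies the hypothesis of the theorem. This proves (a) and one inclusion in (b). Every point of $\mathcal T_{\preceq\lambda}(k)$ is the specialization of a point of $\mathcal T_{\preceq\lambda}$ over some $\CO$. So the other inclusion follows from Lemma \ref{LemPosition}.
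\end{proof}

\begin{remark}
Ramification cannot be avoided. The deformation ring of the Frobenius isogeny of a supersingular elliptic curve is $W[[u,v]]/(uv-p)$, which has no $W$-valued point.
\end{remark}

\section{Newton strata in the space of isogenies}

For $b\in G(L)$ let $\nu_b$ be its dominant Newton point and $J_b$ its $\sigma$-centralizer. The \emph{defect} of $b$ is $\df(b)=\rk_{\BQ_p}G-\rk_{\BQ_p}J_b\geq0$. We consider the affine Deligne--Lusztig variety
\[
X_\mu(b)=\{gK\in G(L)/K:\ g^{-1}b\sigma(g)\in Kp^\mu K\}
\]
as a closed subset of the Witt vector affine Grassmannian, and its points as lattices $g\Lambda_W$. Let $B(G,\mu)$ be the finite set of $\sigma$-conjugacy classes for which it is non-empty. Let $\sS^b\subset\sS_k$ be the Newton stratum of $b$, and let $\Isog^b$ be its preimage under $(x,y,f)\mapsto x$.

For $[b]\in B(G,\mu)$ the stratum $\sS^b$ is non-empty \cite{KMS}. With $\rho$ the half-sum of the positive roots we have $d=\langle2\rho,\mu\rangle$ and
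\begin{equation}\label{EqDim}
\dim X_\mu(b)=\langle\rho,\mu-\nu_b\rangle-\tfrac12\df(b),\qquad\dim\sS^b=\langle\rho,\mu+\nu_b\rangle-\tfrac12\df(b).
\end{equation}
The first formula is \cite[Theorem 3.1]{Zhu}. The second is proved in \cite{Ham}, by means of a product structure on Newton strata as in \cite{Oort} and \cite{HV}. For the next proposition compare \cite{XZ} and \cite[\S6]{Lee}. We include the argument because we need it for the whole of $\Isog$.

\begin{proposition}\label{PropDim}
For $[b]\in B(G,\mu)$ we have $\dim\Isog^b=d-\df(b)$. In particular $\dim\Isog_k\leq d$.
\end{proposition}

\begin{proof}
Put $e=\dim X_\mu(b)$. By \eqref{EqDim} we must show that $\dim\Isog^b=\dim\sS^b+e$. Let $x\in\sS^b(k)$, and identify $D_x[1/p]$ with $(\Lambda_L,b\sigma)$ compatibly with the tensors. Sending $(x,y,f)$ to the lattice $f^*D_y$ defines a morphism from the perfection of the fiber over $x$ to the affine Grassmannian of $\GL(\Lambda)$. Its image lies in $X_\mu(b)$. It has finite fibers, since the lattice determines $\ker f$ and since $\sS$ is finite over a Siegel moduli space. So all fibers have dimension at most $e$, which gives the upper bound.

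For the lower bound choose a quasi-compact closed subset $Z\subset X_\mu(b)$ of dimension $e$. By \cite{RZ} there is a bounded subset $\Theta\subset X_\mu(b)$ with $J_b(\BQ_p)\Theta=X_\mu(b)$. Choose $N$ such that $p^Nz\subset\theta$ for all lattices $z\in Z$ and $\theta\in\Theta$. For each $x\in\sS^b(k)$ we can choose the above identification such that $D_x\in\Theta$. By \cite[Proposition 1.4.4]{K2}, every lattice in $X_\mu(b)$ is the Dieudonn\'e module, with its tensors, of a point of $\sS(k)$ which is $p$-power quasi-isogenous to $x$. Hence every lattice in $p^NZ$ has the form $f^*D_y$ for a point $(x,y,f)$ of $\Isog$. The degrees of these $f$ are bounded independently of $x$. So there is a subscheme of finite type of $\Isog^b$ whose fibers over all closed points of $\sS^b$ have dimension at least $e$.
\end{proof}

\begin{lemma}\label{LemUnram}
A class in $B(G,\mu)$ has defect zero if and only if it contains $p^{\mu'}$ for some $\mu'\in\Omega\mu$. The element $p^{\mu'}$ is $\sigma$-conjugate to $p^\mu$ if and only if $\mu'\in\Omega^\sigma\mu$. If $\Omega^\sigma\mu=\Omega\mu$, then $\mu'\mapsto\bar\mu'$ is injective on $\Omega\mu$.
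\end{lemma}

\begin{proof}
The classes of defect zero are those which meet $T(L)$, see \cite[\S4.2]{XZ}. Let $b\in T(L)$ and $gK\in X_\mu(b)$. By the Iwasawa decomposition we may take $g\in B(L)$. The image of $g^{-1}b\sigma(g)\in B(L)\cap Kp^\mu K$ in $T(L)$ is $\sigma$-conjugate to $b$. It lies in $p^{\mu'}T(W)$ for a coweight $\mu'$ whose dominant conjugate is $\preceq\mu$. As $\mu$ is minuscule, $\mu'\in\Omega\mu$. By Lang's theorem $b$ is $\sigma$-conjugate to $p^{\mu'}$. This proves the first assertion.

For $\mu'\in\Omega\mu$ the difference $\mu-\mu'$ is a sum of positive coroots. Therefore
\begin{equation}\label{EqTop}
\bar\mu'=\bar\mu\quad\Longrightarrow\quad\mu'=\mu.
\end{equation}
Choose $w\in\Omega^\sigma$ such that $w\bar\mu'=\overline{w\mu'}$ is dominant. This is the Newton point of $p^{\mu'}$. If it equals $\bar\mu$, then $w\mu'=\mu$ by \eqref{EqTop}. Conversely, elements of $\Omega^\sigma$ are represented in $G(\BQ_p)$, so $p^{w\mu}$ is $\sigma$-conjugate to $p^\mu$ for all $w\in\Omega^\sigma$. The last assertion follows from \eqref{EqTop}, because averaging commutes with $\Omega^\sigma$.
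\end{proof}

\begin{theorem}\label{ThmDense}
The $\mu$-ordinary locus is dense in $\Isog_k$ if and only if $\Omega^\sigma$ acts transitively on $\Omega\mu$.
\end{theorem}

\begin{proof}
Assume that the action is transitive. By Lemma \ref{LemUnram} and Corollary \ref{CorFlat}, every irreducible component of $\Isog$, with its reduced structure, is flat over $W$. Its generic fiber has dimension $d$. Hence every irreducible component of $\Isog_k$ has dimension $d$. If the generic point of such a component lies in $\Isog^b$, then $\df(b)=0$ by Proposition \ref{PropDim}. By Lemma \ref{LemUnram} the element $b$ is $\sigma$-conjugate to $p^\mu$.

Now assume that there is a $\mu'\in\Omega\mu$ outside $\Omega^\sigma\mu$, and put $b=p^{\mu'}$. Its class lies in $B(G,\mu)$, has defect zero and is not $\mu$-ordinary. By Proposition \ref{PropDim} the stratum $\Isog^b$ has an irreducible component of dimension $d$, and the closure of this component is an irreducible component of $\Isog_k$. Since $\Isog_k$ is locally noetherian and $\Isog^b$ is locally closed, $\Isog^b$ contains a non-empty open subset of $\Isog_k$. So the $\mu$-ordinary locus is not dense.
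\end{proof}

\begin{remark}
The criterion holds for all split groups. Consider a unitary group of signature $(r,s)$ with $r\geq s\geq1$ at an inert prime, and put $n=r+s$. Then $\Omega\mu$ is the set of subsets of $\{1,\dots,n\}$ with $s$ elements, and $\Omega^\sigma$ is the centralizer of $i\mapsto n+1-i$. The action is transitive exactly if $s=1$ and $n$ is even, in agreement with \cite{BW} and \cite{Kos}. For $s=1$ and $n$ odd the hypothesis of Corollary \ref{CorFlat} is still satisfied. In that case all isogenies lift to $W[\sqrt p]$ although the $\mu$-ordinary locus is not dense.
\end{remark}

\section{The unitary group}

Let $\sS$ now belong to a unitary similitude group of signature $(r,s)$ for an imaginary quadratic field in which $p$ is inert. Put $n=r+s$. We have $d=rs$. The $p$-divisible group of a point of $\sS$ carries an action of $\BZ_{p^2}$ and a principal polarization whose Rosati involution induces the conjugation on $\BZ_{p^2}$. The completed local ring of $\sS$ is the deformation ring of these data. An isogeny as in the introduction respects the tensors if and only if it is $\BZ_{p^2}$-linear.

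In this section Dieudonn\'e modules and crystals are covariant. The action of $\BZ_{p^2}$ gives a grading $M=M_0\oplus M_1$ for which $F$ and $V$ have degree one, with $\dim M_0/VM_1=r$ and $\dim M_1/VM_0=s$. The polarization is an alternating form $\psi$ for which $M_0$ and $M_1$ are isotropic and dual to each other. The parts $\Fil_0$ and $\Fil_1$ of the Hodge filtration have ranks $s$ and $r$, and each is the annihilator of the other.

\begin{theorem}\label{ThmUnitary}
Let $(x,y,f)\in\Isog(k)$ with $f^*\eta_y=p^c\eta_x$. If $c$ is even, then $(x,y,p^Nf)$ lifts to the ring of integers in a finite extension of $L$ for some $N\geq0$. If $n$ is odd, then $c$ is always even.
\end{theorem}

We will bound the dimension of $\Isog$ from below by counting equations, and compare the result with Proposition \ref{PropDim}. Comparisons of this kind between a lower bound and the dimension of a stratum are used in \cite{BW} and \cite{HV}. The right number of equations is obtained by deforming the graph of $f$ instead of $f$ itself.

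\begin{proof}
Let $X$ and $Y$ be the $p$-divisible groups of $x$ and $y$, with Dieudonn\'e modules $M$ and $M'$. The lengths of $M'_0/fM_0$ and $M'_1/fM_1$ add up to $cn$. They are equal, because $f$ commutes with $V$ and the two signatures agree. So $cn$ is even, which proves the last assertion. From now on let $c=2m$. The quasi-isogeny $g=p^{-m}f$ preserves the polarizations. We use it to regard $M$ and $M'$ as self-dual lattices in one isocrystal.

\smallskip
{\it Step 1. The graph of $g$ has signature $(r,s)$.} Let $P=M\cap M'$. Let $\ell_i$ and $\ell'_i$ be the lengths of $M_i/P_i$ and $M'_i/P_i$. The dual of $P_1$ is $M_0+M'_0$, and $(M_0+M'_0)/M_0\cong M'_0/P_0$. Hence $\ell_1=\ell'_0$, and likewise $\ell'_1=\ell_0$. Comparing $P$ first with $M$ and then with $M'$ we obtain
\[
r+\ell_1-\ell_0\;=\;\dim P_0/VP_1\;=\;r+\ell'_1-\ell'_0\;=\;r+\ell_0-\ell_1.
\]
Thus $\ell_0=\ell_1$, and $P$ has signature $(r,s)$.

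Equip $Q=X\times Y$ with the principal polarization $\psi\oplus(-\psi)$. It has signature $(2r,2s)$. The diagonal map identifies $P$ with an isotropic direct summand of the $W$-module $M\oplus M'$. It corresponds to a $\BZ_{p^2}$-stable $p$-divisible subgroup $Z\subset Q$. The projections $\pi_X:Z\to X$ and $\pi_Y:Z\to Y$ are isogenies, and $g=\pi_Y\pi_X^{-1}$.

\smallskip
{\it Step 2. The locus where $Z$ deforms is cut out by $rs$ equations.} Let $\Def(Q)$ be the deformation space of $Q$ with its action and polarization. It is formally smooth over $W$ of relative dimension $4rs$. Let $\Def(Z,Q)$ classify a point $\widetilde Q$ of $\Def(Q)$, a deformation $\widetilde Z$ of $Z$ with its $\BZ_{p^2}$-action, and a lift $\widetilde Z\to\widetilde Q$ of the inclusion. By the rigidity of homomorphisms it is pro-represented by a closed formal subscheme of $\Def(Z)\times\Def(Q)$. For the same reason the composite $\widetilde Z\to\widetilde Q\cong\widetilde Q^\vee\to\widetilde Z^\vee$ vanishes.

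Let $C'\to C$ be a square zero extension of artinian local $W$-algebras with residue field $k$, and consider a point of $\Def(Z,Q)(C)$. Evaluating the crystals on $C'$ gives a free graded module $H=H_0\oplus H_1$ for $\widetilde Q$, and an isotropic direct summand $D=D_0\oplus D_1$ for $\widetilde Z$. The $H_i$ have rank $2n$ and the $D_i$ have rank $n$. By Grothendieck--Messing theory \cite{Mes}, a lift of our point to $C'$ is a lift of the Hodge filtrations to direct summands
\[
\Fil_0Z\subset D_0,\qquad\Fil_1Z\subset D_1,\qquad\Fil_0Q\subset H_0
\]
of ranks $s$, $r$ and $2s$, subject to
\[
\Fil_0Z\;\subset\;\Fil_0Q\;\subset\;(\Fil_1Z)^\perp.
\]
Here we used that $\Fil_1Q$ is the annihilator of $\Fil_0Q$. The first two summands can be chosen freely. Since $D$ is isotropic, $\Fil_0Z$ is then a direct summand of $(\Fil_1Z)^\perp\subset H_0$, and the quotient is free of rank $2n-r-s=n$. It remains to lift a direct summand of rank $s$ of this quotient. Each of the three choices is the lift of a point of a Grassmannian of dimension $rs$. Hence $\Def(Z,Q)$ is formally smooth over $W$ of relative dimension $3rs$.

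The map $\Lie\widetilde Z\to\Lie\widetilde Q$ is split injective, as it is injective over $k$. So the Hodge filtration of $\widetilde Z$ is the one induced from $\widetilde Q$. It follows that $\Def(Z,Q)\to\Def(Q)$ is injective on tangent spaces. It is thus a closed immersion between formally smooth formal schemes, defined by $4rs-3rs=d$ equations.

\smallskip
{\it Step 3. Comparison of dimensions.} Let $R$ be the completed local ring of $\sS\times_W\sS$ at $(x,y)$. It has dimension $2d+1$. The product of the universal deformations $\widetilde X$ and $\widetilde Y$ defines a morphism $\Spf R\to\Def(Q)$. Let $\Spf R/J$ be the preimage of $\Def(Z,Q)$. By Step 2 the ideal $J$ is generated by $d$ elements of the maximal ideal, so $\dim R/J\geq d+1$.

Over $R/J$ the projections $\pi_X$ and $\pi_Y$ lift to homomorphisms $\widetilde Z\to\widetilde X$ and $\widetilde Z\to\widetilde Y$. These are isogenies because their closed fibers are. Choose $N\geq0$ such that $p^{N+m}$ kills the kernel of the first one. Then $p^{N+m}\pi_Y\pi_X^{-1}=p^Nf$ lifts to a homomorphism $\widetilde X\to\widetilde Y$ over $R/J$. By the theorem of Serre and Tate, $R/J$ is a quotient of the completed local ring $R'$ of $\Isog$ at $(x,y,p^Nf)$. Hence $\dim R'\geq d+1$.

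On the other hand $\dim R'/pR'\leq d$ by Proposition \ref{PropDim}. So $p$ is not nilpotent in $R'$. A maximal ideal of $R'[1/p]$ gives the required lift.
\end{proof}

\end{document}
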